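# Simple Harish-Chandra modules over nongraded Lie algebras of Witt type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zheng and Zhao classified the simple generalized weight modules with uniformly bounded multiplicities over the nongraded Witt algebra $\mathfrak g_n$. We remove the boundedness hypothesis, and we treat all of Xu's nongraded Lie algebras of Witt type, with an arbitrary group of exponents. A simple generalized weight module with finite multiplicities is trivial, a tensor module, a module of exact forms, or a module of highest weight type. All these modules occur, and we determine the isomorphisms between them.

## 1. Introduction

### 1.1. Setting

Let $\Delta$ be a complex vector space of finite dimension $n$, regarded as the space of constant vector fields on itself. Fix a **nonzero** subspace $U\subseteq\Delta^*$ and an **arbitrary** additive subgroup $\Gamma\subseteq\Delta^*$. Let $\mathbb C[U]$ be the algebra of polynomial functions on $\Delta$ generated by $U$. Put
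$$A=\bigoplus_{\gamma\in\Gamma}e^\gamma\,\mathbb C[U],\qquad W=W(U,\Gamma)=A\Delta .$$
Then $W$ is a Lie algebra of holomorphic vector fields on $\Delta$. This family includes the following algebras.

* For $U=\Delta^*$ and $\Gamma=\bigoplus_{i=1}^n\mathbb Zx_i$, with $x_1,\dots,x_n$ a basis of $\Delta^*$, we get the algebra $\mathfrak g_n$ of [LZZ], by setting $t_i=e^{x_i}$.
* Let $n=\ell_1+\ell_2+\ell_3$. If $U$ is the span of the first $\ell_1+\ell_2$ coordinates and $\mathbb C\Gamma$ is the span of the last $\ell_2+\ell_3$, we get Xu's simple Lie algebra $W(\ell_1,\ell_2,\ell_3;\Gamma)$ [X, SXZ]. Only the graded case $\ell_1=\ell_2=0$ is excluded.

For a $W$-module $M$ and $\mu\in\Delta^*$, let $M_\mu\subseteq M(\mu)$ be the joint eigenspace and the joint generalized eigenspace of $\Delta$. The *support* of $M$ is $\{\mu:M_\mu\neq0\}$. We call $M$ a *Harish-Chandra module* if $M=\bigoplus_\mu M(\mu)$ and $\dim M_\mu<\infty$ for all $\mu$. Such a module is *bounded* ("cuspidal" in [LZZ]) if $\sup_\mu\dim M_\mu<\infty$.

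### 1.2. The modules

Put $E=U+\mathbb C\Gamma$ and $q=\dim E$. Each $f\in A$ has a gradient $\nabla f\in A\otimes E$. For $\xi\in E$ and $d\in\Delta$, let $\xi\otimes d\in\mathfrak{gl}(E)$ be the operator $\eta\mapsto\eta(d)\xi$.

Let $\lambda\in\Delta^*$ and let $(V,\rho)$ be a finite-dimensional simple $\mathfrak{gl}(E)$-module. The *tensor module* is
$$T(\lambda,V)=e^\lambda A\otimes V,\qquad (fd)\,w=f\,d(w)+\rho(\nabla f\otimes d)\,w. \tag{1.1}$$
Its weight spaces are $e^\mu\otimes V$ for $\mu\in\lambda+\Gamma$, so it is bounded.

Call $(\lambda,V)$ *exceptional* if $\lambda\in E$ and $V\cong\Lambda^kE$ for some $0\le k\le q$. For $\lambda\in E$, the modules $\Omega^k(\lambda)=T(\lambda,\Lambda^kE)$ consist of differential forms, and $W$ acts by Lie derivatives. The exterior derivative $\mathbf d$ is a homomorphism. Put $B^k(\lambda)=\mathbf d\,\Omega^{k-1}(\lambda)$.

Write $W(\gamma)=e^\gamma\mathbb C[U]\Delta$. A surjective homomorphism $\phi:\Gamma\to\mathbb Z$ defines a grading $W^j=\bigoplus_{\phi(\gamma)=j}W(\gamma)$, with $W^0=W(U,\ker\phi)$. Let $S$ be a simple Harish-Chandra $W^0$-module. Let $W^{>0}$ act on $S$ by zero, and induce to $W$. Generalized weights determine degrees, so every submodule of the induced module is graded. Hence it has a unique simple quotient $L(\phi,S)$, which we call a *module of highest weight type*.

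### 1.3. Previous results

For the graded algebras ($U=0$), the simple Harish-Chandra modules are known. They were classified by Mathieu [M] for the Witt algebra, by Billig and Futorny [BF] for vector fields on a torus, and by Lü and Xue [LX] for simple generalized Witt algebras.

For $U\neq0$, the best results I know are the following.

* Su and Zhou [SZ] classified generalized weight modules of multiplicity one.
* Zhao [Z] constructed tensor modules and studied their simplicity.
* Zhao and Liu [ZL] treated polynomial vector fields ($U=\Delta^*$, $\Gamma=0$) at nonsingular weights. There the modules in question are Whittaker modules.
* Liu, Zheng and Zhao [LZZ] proved that every nontrivial simple **bounded** $\mathfrak g_n$-module is a quotient of a tensor module.

### 1.4. The main theorem

**Theorem 1.1.** *Let $U\ne0$ and let $\Gamma$ be arbitrary. Up to isomorphism, the simple Harish-Chandra $W(U,\Gamma)$-modules are exactly:*

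1. *the trivial module $\mathbb C$;*
2. *$T(\lambda,V)$, where $(\lambda,V)$ is not exceptional;*
3. *$B^k(\lambda)$, where $\lambda\in E$ and $1\le k\le q$;*
4. *$L(\phi,S)$, where $\phi:\Gamma\to\mathbb Z$ is surjective and $S$ is a $W(U,\ker\phi)$-module of type 2 or 3.*

*Modules of types 1–3 are bounded. A module of type 4 is unbounded, and its support is $\{\lambda+\gamma:\phi(\gamma)\le0\}$, where $\lambda$ is any weight of $S$. The only repetitions in the list come from changing $\lambda$ within $\lambda+\Gamma$, or replacing $V$ or $S$ by an isomorphic module.*

The theorem goes beyond [LZZ] in two ways.

* **No uniform bound is assumed.** This is new already for $\mathfrak g_n$, for every $n\geq1$, where the additional family 4 appears.
* **The algebra is general.** The group $\Gamma$ need not be discrete or finitely generated, and $U$ may be a proper subspace. In this generality the bounded classification is also new.

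Together with [LX], Theorem 1.1 completes the classification for all the algebras $W(\ell_1,\ell_2,\ell_3;\Gamma)$. We do not assume $E=\Delta^*$, so the theorem also covers the extended algebra $\mathfrak g_n\ltimes A_n$ of [LZZ], with no associativity assumption on the action of $A_n$.

### 1.5. Results and ideas used

Apart from textbook algebra, we use three known results, all in Section 5. Numbering refers to the arXiv versions.

The Witt algebra has a basis $e_j$ ($j\in\mathbb Z$) with $[e_i,e_j]=(j-i)e_{i+j}$. In (F2) and (F3), $\mathfrak w=\operatorname{Der}\mathbb C[x_1,\dots,x_\ell]$ and $h_i=x_i\partial_i$.

**(F1)** ([M], [BF, Corollary 3.4].) For every $r$ there is an $N$ with the following property. Suppose that $e_0$ is diagonalizable on a Witt module, with multiplicities at most $r$ and eigenvalues in one coset $c+\mathbb Z\neq\mathbb Z$. Then $\sum_i(-1)^i\binom Ni e_{k-i}e_{s+i}$ acts as zero for all $k,s$.

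(In [BF], $N$ depends only on the length. Here the length is at most $r$, because by [M] every simple subquotient has $c$ as a weight.)

**(F2)** ([XL, Lemma 4.5].) Suppose that the $h_i$ are simultaneously diagonalizable on a $\mathfrak w$-module, with bounded multiplicities. Then for some $N$, all the elements $\sum_i(-1)^i\binom Ni(x_1^{a+N-i}\partial_1)(x_1^{b+i}\partial_1)$ with $a,b\ge0$ act as zero.

**(F3)** ([ZL, Lemma 4.1].) Suppose that the $\partial_i-a_i$ act locally nilpotently on a $\mathfrak w$-module, where all $a_i\neq0$. Then the module is free over $\mathbb C[h_1,\dots,h_\ell]$, and its rank is the dimension of the joint kernel of the $\partial_i-a_i$.

Several ideas are adapted from earlier work.

* Section 3 is essentially known [Z, LLZ, LZZ]. It is included because we also need the case $E\neq\Delta^*$.
* Finding singular vectors by counting dimensions is standard for Virasoro-type algebras. See [MZ] for the study of supports in the graded case.
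* Section 6 uses a dual form of the $A$-cover of [BF], and passes to finitely generated subgroups as in [LX].
* Proposition 7.1 is an analogue of the finiteness theorems of [BB, BZ].

## 2. Preliminaries

Choose $\partial_1,\dots,\partial_\ell\in\Delta$ whose images form a basis of $\Delta/U^\perp$. Let $x_1,\dots,x_\ell$ be the dual basis of $U$, and write $x=x_1$, $\partial=\partial_1$. Any such choice is allowed. Let $\tau_i$ be the operator equal to $\partial_i-\mu(\partial_i)$ on each generalized weight space of weight $\mu$. We write $\mathcal U(\cdot)$ for enveloping algebras.

For $X,Z\in W$ and $f\in A$,
$$[Z,fX]-[fZ,X]=Z(f)X+X(f)Z. \tag{2.1}$$
In particular,
$$[fd,\,xgd]-[xfd,\,gd]=2x(d)\,fg\,d\qquad(f,g\in A,\ d\in\Delta). \tag{2.2}$$
The vectors $d$ with $x(d)\ne0$ span $\Delta$. Therefore
$$[W(\alpha),W(\beta)]=W(\alpha+\beta)\qquad(\alpha,\beta\in\Gamma). \tag{2.3}$$

Let $M$ be a Harish-Chandra module. Let $M^{(k)}(\mu)$ be the subspace killed by all products of $k$ operators $d-\mu(d)$. It is finite-dimensional, since $M^{(k+1)}(\mu)/M^{(k)}(\mu)$ embeds in $\operatorname{Hom}(\operatorname{Sym}^k\Delta,M_\mu)$. For $p\in\mathbb C[U]$ of degree at most $k$,
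$$(e^\gamma p\,d)M_\mu\subseteq M^{(k+1)}(\mu+\gamma). \tag{2.4}$$

If $M$ is simple, it is generated by a weight vector. Its support then lies in one coset of $\Gamma$, and $U^\perp$ acts diagonalizably. Also $\operatorname{End}_WM=\mathbb C$, because an endomorphism has an eigenvector in any nonzero $M_\mu$.

An *$AW$-module* is a module over both $A$ and $W$ such that $X(fw)=X(f)w+f(Xw)$.

**Lemma 2.1.** *Let $\mathcal T$ be an $AW$-module on which $\Delta$ is locally finite and $U^\perp$ is diagonalizable. Then multiplication gives isomorphisms*
$$\mathbb C[U]\otimes\mathcal T_\mu\cong\mathcal T(\mu),\qquad A\otimes\mathcal T_\mu\cong\bigoplus_{\gamma\in\Gamma}\mathcal T(\mu+\gamma).$$
*Under the first one, $\tau_i$ corresponds to $\partial/\partial x_i$.*

*Proof.* On $\mathcal T(\mu)$ the $\tau_i$ are locally nilpotent, their joint kernel is $\mathcal T_\mu$, and $[\tau_i,x_j]=\delta_{ij}$. In multi-index notation, $\pi=\sum_a(-1)^{|a|}x^a\tau^a/a!$ is a projection onto $\mathcal T_\mu$. The inverse of the first map is $w\mapsto\sum_a (x^a/a!)\otimes\pi(\tau^aw)$. Finally, $e^\gamma:\mathcal T(\mu)\to\mathcal T(\mu+\gamma)$ is bijective. ∎

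**Corollary 2.2.** *Let $M$ be a nontrivial simple Harish-Chandra module. As a $\mathbb C[\tau_1,\dots,\tau_\ell]$-module, each $M(\mu)$ is a quotient of a direct sum of copies of $\mathbb C[U]$. In particular, $\Delta M(\mu)\neq0$ whenever $M(\mu)\ne0$.*

*Proof.* The action map $W\otimes M\to M$ is onto. Apply Lemma 2.1 to $W\otimes M$, with $A$ acting on the first factor. The last assertion is clear for $\mu\neq0$. For $\mu=0$ it holds because $\tau_1=\partial_1$ is surjective on $M(0)$. ∎

**Lemma 2.3.** *Let $H$ be a Witt module generated by $v\neq0$, where $e_jv=0$ for $j>0$ and $e_0v=hv$ with $h\ne0$. Let $H_k$ be its weight space of weight $h-k$. Then $\dim H_k\ge k/2-4$.*

*Proof.* We may assume $k\ge3$. Put $s=\lfloor(k-1)/2\rfloor$. For $1\le a,b\le s$, define $G_{ab}$ by $e_ae_{k-a}e_{b-k}e_{-b}v=G_{ab}v$. Since $k-a>b$, we have $e_{k-a}e_{-b}v=0$. Hence
$$G_{ab}v=(a+b-2k)\,e_ae_{b-a}e_{-b}v.$$
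Put $G'_{ab}=-2ah(a+b-2k)(a-2b)$. The displayed formula gives $G_{ab}=G'_{ab}$ for $b>a$, and $G_{aa}-G'_{aa}=4a(k-a)h^2\neq0$. So $G-G'$ is triangular and invertible. The matrix $G'$ has rank at most $3$, since its entries are quadratic in $b$. Thus $\dim H_k\ge\operatorname{rank}G\ge s-3\ge k/2-4$. ∎

## 3. Tensor modules

**Proposition 3.1.** *The modules of types 2 and 3 are simple and nontrivial, with no isomorphisms other than those stated in Theorem 1.1. Every nontrivial simple submodule of a tensor module is isomorphic to one of them. For fixed $\lambda$, a nontrivial simple module embeds in $T(\lambda,V)$ for only finitely many isomorphism classes of $V$.*

*Proof.* First, $T=T(\lambda,V)$ is simple as an $AW$-module. Indeed, a nonzero $AW$-submodule equals $e^\lambda A\otimes V'$ for some $V'\ne0$, by Lemma 2.1. It is stable under the operators $\rho(\nabla f\otimes d)$. Taking $f\in U$ and $f=e^\gamma$ shows that $V'$ is $\mathfrak{gl}(E)$-stable, so $V'=V$.

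For a $W$-submodule $K\subseteq T$, both $AK$ and $K^\circ=\{w:Aw\subseteq K\}$ are $AW$-submodules.

*Nonexceptional pairs.* If $\lambda\notin E$, choose $z\in E^\perp$ with $\lambda(z)=1$. Then $fz$ acts as multiplication by $f$, so $T$ is simple.

Now let $\lambda\in E$, and put $p=\rho(x\otimes\partial)$ and $Q=p-p^2$. In a suitable basis of $E$, the operator $x\otimes\partial$ is the matrix unit $E_{11}$. If $Q=0$, then by permutation symmetry all coordinates of all weights of $V$ are $0$ or $1$, and $V$ is an exterior power. Hence $Q\ne0$.

Let $Y$ be the operator of $f\partial$ on $T$. Then $x^if\partial$ acts as $x^iY+ix^{i-1}fp$. Using this also for $f=1$, we obtain the operator identity
$$(x^2\partial)\circ(f\partial)-2(x\partial)\circ(xf\partial)+\partial\circ(x^2f\partial)=2fQ. \tag{3.1}$$
If $K\neq0$ is a submodule, then $AK=T$, so $QK\neq0$. By (3.1), $QK\subseteq K^\circ$. Hence $K^\circ=T$, and $T$ is simple.

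Let $\psi:T\to T(\lambda',V')$ be an embedding, with $(\lambda,V)$ nonexceptional. Comparing supports, we may take $\lambda'=\lambda$. The set
$$\{w:\psi(fw)=f\psi(w)\text{ for all }f\in A\}$$
is a $W$-submodule. It equals $T$ if $\lambda\notin E$, and it contains $QT\neq0$ otherwise, by (3.1). So $\psi$ is $A$-linear. It therefore intertwines the operators $\rho(\nabla f\otimes d)$, and it induces an isomorphism $V\cong V'$.

*Exceptional pairs.* Let $1\le k\le q$. Then $B^k(\lambda)\ne0$, because $\mathbf d(x\eta)-x\,\mathbf d\eta=\mathbf dx\wedge\eta$.

Let $\omega\in\Omega^k(\lambda)$ be nonzero and closed, and let $K$ be the submodule generated by $W\omega$. Cartan's formula gives $(fd)\omega=\mathbf d(f\iota_d\omega)$. So $(\mathbf d^{-1}K)^\circ$ contains every $\iota_d\omega$, and hence equals $\Omega^{k-1}(\lambda)$. Thus $K\supseteq B^k(\lambda)$.

It follows that $B^k(\lambda)$ is simple and nontrivial. Closed $0$-forms are constant. So a nontrivial simple submodule of any $\Omega^j(\lambda)$ either equals $B^j(\lambda)$ or is mapped by $\mathbf d$ isomorphically onto $B^{j+1}(\lambda)$.

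The support of $B^k(\lambda)$ determines $\lambda+\Gamma$. To recover $k$ we may assume $q\ge2$.

* Suppose $\lambda+\Gamma\neq\{0\}$. Then there are linearly independent $\mu\in\lambda+\Gamma$ and $y\in U$. Choose $d$ with $\mu(d)=0$ and $y(d)=1$. The field $yd$ preserves $B^k(\lambda)_\mu=e^\mu\otimes(\mu\wedge\Lambda^{k-1}E)$. Its trace there, divided by the dimension, is $(k-1)/(q-1)$.
* Suppose $\lambda+\Gamma=\{0\}$. Then $E=U$ and $B^k(0)_0=\Lambda^kE$. The same ratio for $x\partial$ is $k/q$.

The last assertion of the proposition follows from the statement about $\psi$, since there are only finitely many exterior powers. ∎

## 4. Unbounded modules

In this section $M$ is a nontrivial simple Harish-Chandra module with support $P\subseteq\lambda+\Gamma$, and $m(\mu)=\dim M_\mu$. Put
$$F=\Delta+x\Delta+x^2\Delta,\qquad \mathcal B(w)=\{f\in A:(fF)w=0\}\quad(w\in M).$$
Apply (2.2) to the pairs $x^if$, $x^jg$ with $i,j\in\{0,1\}$. This shows that
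$$\mathcal B(w)\ \text{is closed under multiplication.} \tag{4.1}$$
Define
$$\Sigma=\{\gamma\in\Gamma:\ \text{for all }w\in M\text{ and }Y\in W,\ (e^{k\gamma}Y)w=0\text{ for }k\gg0\}.$$

**Lemma 4.1.** *If $0\ne v\in M_\mu$, $\mu\ne0$, and $e^\gamma\in\mathcal B(v)$, then $\gamma\in\Sigma$.*

*Proof.* Since $\Delta v\ne0$, we have $\gamma\ne0$. Choose $d$ with $\gamma(d)=1$ and $\mu(d)\ne0$. The fields $e_j=e^{j\gamma}d$ span a Witt algebra. By (4.1), $v$ generates a Witt module $H$ as in Lemma 2.3, and $H_k\subseteq M_{\mu-k\gamma}$.

For a subgroup $\Gamma'\subseteq\Gamma$ containing $\gamma$, write $W'=W(U,\Gamma')=A'\Delta$, and put
$$M'=\{w\in M:\ \text{for every }Y\in W',\ (e^{k\gamma}Y)w=0\text{ for }k\gg0\}.$$
This is a $W'$-submodule, because
$$[Z,e^{k\gamma}Y]=e^{k\gamma}[Z,Y]+k\,e^{k\gamma}Z(\gamma)Y,$$
and $Z(\gamma)\in A'$ for $Z\in W'$.

Suppose that $\Gamma'$ is finitely generated. Let $G$ be a finite set of algebra generators of $A'$ containing $1$ and $e^\gamma$. We claim that
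$$k\ge1,\quad e^{k\gamma}G\subseteq\mathcal B(w)\quad\Longrightarrow\quad w\in M'. \tag{4.2}$$
Indeed, $\mathcal B(w)$ contains $e^{k\gamma}$ and $e^{(k+1)\gamma}$, and hence $e^{i\gamma}$ for all $i\ge k^2$. If $a$ is a product of $j$ elements of $G$, then $e^{jk\gamma}a\in\mathcal B(w)$. So $e^{i\gamma}a\in\mathcal B(w)$ for $i\ge jk+k^2$. This proves (4.2).

By (2.4), all the spaces $(e^{k\gamma}gF)H_k$, for $g\in G$ and $k\geq1$, lie in one finite-dimensional subspace of $M$. So the hypothesis of (4.2) imposes on $w\in H_k$ a number of linear conditions that is bounded independently of $k$. Hence the Witt module $H/(H\cap M')$ has bounded multiplicities. By Lemma 2.3 the image of $v$ in it is zero. That is, $v\in M'$.

Every $Y\in W$ lies in some such $W'$. Therefore $v\in M'$ also for $\Gamma'=\Gamma$. In that case $M'$ is a nonzero $W$-submodule, so $M'=M$. ∎

**Lemma 4.2.**

(a) *$0\notin\Sigma$ and $\Sigma+\Sigma\subseteq\Sigma$. If $\gamma\in\Gamma$ and $2\gamma\in\Sigma$, then $\gamma\in\Sigma$.*

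(b) *If $\gamma\in\Sigma$ and $\nu\in\lambda+\Gamma$, then $\nu+j\gamma\notin P$ for $j\gg0$.*

(c) *Let $\gamma\in\Gamma$, $\mu\in P$ and $\mu+\gamma\notin P$. Then $\gamma\in\Sigma$. Moreover, for every $k\geq1$ there is $j\in\{k,2k+1\}$ with $m(\mu-j\gamma)\ge k/2-4$.*

(d) *For each $\nu\in\lambda+\Gamma$, the function $m$ is bounded on $\{\mu\in\lambda+\Gamma:\nu-\mu\notin\Sigma\}$.*

*Proof.* (a) We have $0\notin\Sigma$ because $WM\ne0$. The condition $\gamma\in\Sigma$ says that for all $w\in M$ and $a\in A$, we have $e^{k\gamma}a\in\mathcal B(w)$ for $k\gg0$. So (4.1) gives closure under addition. For the last assertion, apply the definition of $2\gamma\in\Sigma$ to both $Y$ and $e^\gamma Y$.

(b) Choose $d$ with $\gamma(d)=1$, and put $e_j=e^{j\gamma}d$. Since $m(\nu)<\infty$, there is $j_0\geq1$ with $e_jM_\nu=0$ for all $j\ge j_0$.

Let $j\ge j_0$ and $w\in M_{\nu+j\gamma}$. Then $e_{aj}e_{-j}w=0$ for all $a\ge1$. If also $e_{aj}w=0$, then
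$$0=[e_{aj},e_{-j}]w=-(a+1)j\,e_{(a-1)j}w.$$
Since $e_{aj}w=0$ for $a\gg0$, descending induction gives $0=e_0w=(\nu(d)+j)w$. Thus $w=0$ when $j$ is large.

(c) We have $W(\gamma)M(\mu)=0$. If $\mu\ne0$, Lemma 4.1 gives $\gamma\in\Sigma$. Lemma 2.3, applied to the module $H$ in the proof of Lemma 4.1, gives the bound with $j=k$.

Let $\mu=0$. If $-\gamma\notin P$, then $W(0)M(0)=0$ by (2.3), contrary to Corollary 2.2. So $-\gamma\in P$, and the previous case applies to the pair $(-\gamma,2\gamma)$. It gives the bound with $j=2k+1$. It also gives $2\gamma\in\Sigma$, and hence $\gamma\in\Sigma$.

(d) Let $\mu\ne0$ and $\nu-\mu\notin\Sigma$. By Lemma 4.1 and (2.4), the map
$$M_\mu\to\operatorname{Hom}(F,M^{(3)}(\nu)),\qquad v\mapsto\bigl(Z\mapsto(e^{\nu-\mu}Z)v\bigr),$$
is injective. Its target does not depend on $\mu$. The single weight $\mu=0$ does not affect boundedness. ∎

**Theorem 4.3.** *If $\Sigma=\emptyset$, then $M$ is bounded and $P=\lambda+\Gamma$. If $\Sigma\neq\emptyset$, then $M$ is unbounded, and $M\cong L(\phi,S)$ for a surjection $\phi:\Gamma\to\mathbb Z$ and a nontrivial simple bounded $W^0$-module $S$. In the second case $P=\{\lambda'+\gamma:\phi(\gamma)\le0\}$ for any weight $\lambda'$ of $S$.*

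*Proof.* The first assertion follows from parts (c) and (d) of Lemma 4.2. Assume $\Sigma\ne\emptyset$. By (b) and (c), $M$ is unbounded and
$$\Gamma\setminus\Sigma=\{\gamma:P+\gamma\subseteq P\}. \tag{4.3}$$
So $\Gamma\setminus\Sigma$ is a monoid. By (a), $\Sigma\cap-\Sigma=\emptyset$. Hence
$$\mu\preceq\nu\iff\mu-\nu\notin\Sigma$$
defines a translation-invariant total preorder on $\Gamma$ and on $\lambda+\Gamma$, and $\Sigma=\{\gamma:\gamma\succ0\}$. It induces a total order on the nonzero group $\Gamma/\Gamma_0$, where $\Gamma_0=\{\gamma:P+\gamma=P\}$. By (d), $m$ is bounded on every set $\{\mu:\mu\succeq\nu\}$.

We show that $\Gamma/\Gamma_0\cong\mathbb Z$. Fix $\mu_0\in P$ and $\beta\in\Sigma$. Let $r$ bound $m$ on $\{\mu:\mu\succeq\mu_0-\beta\}$, and choose $k$ with $k/2-4>r$.

Let $\gamma\in\Sigma$ be arbitrary. By (b), there is $\mu\in(\mu_0+\mathbb Z_{\ge0}\gamma)\cap P$ with $\mu+\gamma\notin P$. By (c), $m(\mu-j\gamma)>r$ for some $j\le2k+1$. Therefore
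$$\mu_0-(2k+1)\gamma\preceq\mu-j\gamma\prec\mu_0-\beta .$$
So $(2k+1)\gamma\succ\beta$, where **$k$ depends on $\beta$ but not on $\gamma$**.

In particular $\Gamma/\Gamma_0$ is archimedean, so by Hölder's theorem it is an ordered subgroup of $\mathbb R$. Its positive elements are bounded away from zero, so it is infinite cyclic. We obtain a surjection $\phi:\Gamma\to\mathbb Z$ with $\Sigma=\{\phi>0\}$.

By (4.3) and (b), $P=\lambda'+\{\phi\le0\}$ for some $\lambda'$. The space $S=\bigoplus_{\gamma\in\Gamma_0}M(\lambda'+\gamma)$ is killed by $W^{>0}$. It is a simple $W^0$-module, by the PBW theorem and the simplicity of $M$. It is bounded by (d) and nontrivial by Corollary 2.2. Hence $M\cong L(\phi,S)$. ∎

## 5. Quadratic annihilators of bounded modules

The algebra $A\otimes A$ acts on $W\otimes W$. Put $\delta_f=f\otimes1-1\otimes f$, and let $I\subseteq A\otimes A$ be the ideal generated by all the $\delta_f$. The Lie algebra $W$ acts diagonally on tensor products.

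The next lemma extends relations from a rank one subalgebra to all of $W$.

**Lemma 5.1.** *Let $f\in A$ and $D\in W$ satisfy $D(f)=1$. If a $W$-submodule $\mathcal K\subseteq W\otimes W$ contains $\delta_f^N(\mathbb C[f]D\otimes\mathbb C[f]D)$, then it contains $I^{N+4}(W\otimes W)$.*

*Proof.* Let $C\subseteq W$ be a $\mathbb C[f]$-submodule. We first show that
$$\delta_f^s(\mathbb C[f]D\otimes C)\subseteq\mathcal K\quad\Longrightarrow\quad\delta_f^{s+2}(W\otimes C)\subseteq\mathcal K. \tag{5.1}$$
Let $f_0,f_1,f_2$ be multiplication by $f$ in the three factors of $W^{\otimes3}$. Put
$$b_1(Z\otimes X\otimes Y)=[Z,X]\otimes Y,\qquad b_2(Z\otimes X\otimes Y)=X\otimes[Z,Y].$$
Then $(b_1+b_2)(W\otimes\mathcal K)\subseteq\mathcal K$. For $Z\in W$ and $Y\in C$, the tensor
$$\theta=(f_1-f_0)(f_2-f_0)^2(f_1-f_2)^s(Z\otimes D\otimes Y)$$
lies in $W\otimes\mathcal K$. The right side of (2.1) is $A$-bilinear in $Z$ and $X$. It follows that
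$$b_2\theta=0,\qquad b_1\theta=\delta_f^{s+2}\bigl((Z+Z(f)D)\otimes Y\bigr).$$
The map $Z\mapsto Z+Z(f)D$ is onto, since it sends $Z-\frac12Z(f)D$ to $Z$. This proves (5.1).

Apply (5.1) with $C=\mathbb C[f]D$. Then exchange the two factors and apply it with $C=W$. We find that $\delta_f^{N+4}$ lies in the ideal
$$J=\{g\in A\otimes A:\ g(W\otimes W)\subseteq\mathcal K\}.$$
This ideal is $W$-stable. Let $D_1=D\otimes1$, a derivation of $A\otimes A$. For $g\in J$ and $a\in A$,
$$\delta_a\,D_1g=(aD)\cdot g-(1\otimes a)(D\cdot g)\in J.$$
Thus $I\,D_1J\subseteq J$.

Suppose that $I^k\delta_f^s\subseteq J$ with $s\ge1$. For $g\in I^k$ we have
$$D_1(g\delta_f^s)=(D_1g)\delta_f^s+s\,g\,\delta_f^{s-1},\qquad I\,D_1g\subseteq I^k.$$
Hence $I^{k+1}\delta_f^{s-1}\subseteq J$. By induction, $I^{N+4}\subseteq J$. ∎

**Proposition 5.2.** *Let $M$ be a nontrivial simple bounded module with a weight $\lambda$. Assume that $\Gamma\ne0$, or that $\lambda(\partial_i)\ne0$ for some $i$. Then there is an $N\geq1$ such that*
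$$\sum_jX_jY_j\,M=0\quad\text{whenever}\quad\sum_jX_j\otimes Y_j\in I^N(W\otimes W). \tag{5.2}$$

*Proof.* The kernel $\mathcal K$ of the product map $W\otimes W\to\operatorname{End}M$ is a $W$-submodule. We verify the hypothesis of Lemma 5.1.

*Case $\Gamma\ne0$.* Fix $0\ne\gamma\in\Gamma$. Choose the $\partial_i$ so that $\gamma(\partial_1)=1$. This is possible because the affine hyperplane $\gamma=1$ is not contained in $U^\perp$. Put $e_j=e^{j\gamma}\partial_1$. Since $e_0$ is not diagonalizable on $M$, we dualize and extend scalars before applying (F1).

The ring $R=\mathbb C[[\tau_1,\dots,\tau_\ell]]$ acts on $M$ and commutes with every $e_j$. The full dual $\mathbb C[U]^*$ is isomorphic to $R$ as an $R$-module. By Corollary 2.2, $M(\mu)^*$ embeds in a product of copies of $R$. So it is torsion-free.

Let $r$ bound the multiplicities of $M$. Choose $\xi_1,\dots,\xi_r\in M(\mu)^*$ whose restrictions span $M_\mu^*$. The map
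$$M(\mu)\to\mathbb C[U]^r,\qquad v\mapsto\Bigl(\sum_a\xi_i(\tau^av)\,x^a/a!\Bigr)_{i=1}^r,$$
is $R$-linear. It is injective on $M_\mu$, and every nonzero $R$-submodule of $M(\mu)$ meets $M_\mu$, so it is injective. Dualizing shows that $M(\mu)^*$ is generated by $r$ elements over $R$.

Let $\mathbb K$ be an algebraic closure of the fraction field of $R$. It has characteristic zero and the cardinality of the continuum, so it is isomorphic to $\mathbb C$ as a field. Hence (F1) holds over $\mathbb K$.

Consider the contragredient Witt module $\mathcal N=\bigoplus_jM(\mu+j\gamma)^*$. It is torsion-free over $R$, so it embeds in $\mathbb K\otimes_R\mathcal N$. The $j$-th summand of $\mathbb K\otimes_R\mathcal N$ has dimension at most $r$, and $e_0$ acts on it as the scalar
$$-(\mu(\partial_1)+j+\tau_1)\in\mathbb K\setminus\mathbb Z.$$
By (F1), all the elements $\sum_i(-1)^i\binom Nie_{k-i}e_{s+i}$ kill $\mathcal N$, for an $N$ that depends only on $r$.

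Reversing the order of the factors preserves this family of elements up to sign. Since $\mu$ was arbitrary, they kill $M$. Lemma 5.1 now applies with $f=e^\gamma$ and $D=e^{-\gamma}\partial_1$.

*Case $\Gamma=0$.* We follow the argument of [ZL, Section 4]. After a change of basis in the span of the $\partial_i$, all $\lambda(\partial_i)$ are nonzero. Restrict $M=M(\lambda)$ to $\mathfrak w=\bigoplus_i\mathbb C[U]\partial_i$. By (F3), it is free of finite rank over $\mathbb C[h_1,\dots,h_\ell]$.

For $a\in\mathbb Z^\ell$, let $\mathfrak a_a$ be the ideal generated by the $h_i-a_i$. An element of $\mathfrak w$ of $h$-weight $b$ maps $\mathfrak a_aM$ into $\mathfrak a_{a+b}M$. So $\bigoplus_aM/\mathfrak a_aM$ is a $\mathfrak w$-module to which (F2) applies. (This is Nilsson's weighting functor [N].) The elements in (F2) therefore map $M$ into $\bigcap_a\mathfrak a_aM=0$. Lemma 5.1 applies with $f=x_1$ and $D=\partial_1$. ∎

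## 6. Bounded modules

**Theorem 6.1.** *Every nontrivial simple bounded module $M$ with a weight $\lambda$ embeds in some $T(\lambda,V)$.*

Let $\mathfrak m=\{f\in A:f(0)=0\}$ and $\mathfrak l=\mathfrak m\Delta$. Then $W=\Delta\oplus\mathfrak l$.

**Lemma 6.2.** *Let $M$ be a simple Harish-Chandra module with a weight $\lambda$. Suppose that $M$ has a nonzero finite-dimensional $\mathfrak l$-module quotient killed by some $\mathfrak m^N\Delta$. Then $M$ embeds in some $T(\lambda,V)$.*

*Proof.* We may assume $N\ge2$. Let $V$ be a simple quotient of the given $\mathfrak l$-module. Consider the surjective Lie homomorphism
$$\sigma:\mathfrak l\to\mathfrak{gl}(E),\qquad fd\mapsto\nabla f(0)\otimes d.$$
We claim that $\ker\sigma$ kills $V$.

First, $\ker\sigma/\mathfrak m^N\Delta$ is solvable. Indeed, $\mathfrak m^2\Delta/\mathfrak m^N\Delta$ is nilpotent, and both maps in
$$\mathfrak l/\mathfrak m^2\Delta\longrightarrow E\otimes\Delta\longrightarrow\mathfrak{gl}(E)$$
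have abelian kernels. Here $E\otimes\Delta$ is a Lie algebra of linear vector fields, and the first map takes linear parts. By Lie's theorem, the ideal $\ker\sigma$ acts on $V$ by scalars.

Next, $\mathfrak m^2\Delta\subseteq[\mathfrak l,\mathfrak l]$ by (2.2). For $f\in\mathfrak m$ and $d\in\Delta$,
$$[f\partial,xd]\equiv fd-d(f)(0)\,x\partial\pmod{\mathfrak m^2\Delta}.$$
So $[\mathfrak l,\mathfrak l]$ has codimension at most one in $\mathfrak l$, and therefore equals $\ker(\operatorname{tr}\circ\sigma)$. Thus $\ker\sigma$ acts on $V$ with trace zero. This proves the claim.

Formula (1.1) makes the space $\widehat T$ of $V$-valued formal power series at $0\in\Delta$ a $W$-module. Evaluation at $0$ is $\mathfrak l$-linear. By the PBW theorem and Taylor's formula, it induces an isomorphism $\widehat T\cong\operatorname{Hom}_{\mathcal U(\mathfrak l)}(\mathcal U(W),V)$.

Frobenius reciprocity now gives an embedding $M\to\widehat T$. It maps $M_\lambda$ into $e^\lambda\otimes V$. Since $M_\lambda$ generates $M$, the image lies in $T(\lambda,V)$. ∎

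*Proof of Theorem 6.1.*

**Case 1: $\Gamma=0$ and all $\lambda(\partial_i)=0$.** The field $\mathcal E=\sum_ix_i\partial_i$ preserves each $M^{(k)}(\lambda)$. So $M$ is the direct sum of the generalized eigenspaces $M[c]$ of $\mathcal E$. Let $c$ be an eigenvalue of $\mathcal E$ on $M_\lambda$ with least real part.

Any nonzero vector of $M[c']$ is sent by some monomial in the $\partial_i$, say of degree $j$, to a nonzero vector of $M_\lambda\cap M[c'-j]$. Hence $\operatorname{Re}c'\ge\operatorname{Re}c$, and $M[c]\subseteq M_\lambda$.

The operator $\operatorname{ad}\mathcal E$ is diagonalizable on $\mathfrak l$ with nonnegative integer eigenvalues, and these are positive on $\mathfrak m^2\Delta$. So $M/\bigoplus_{c'\ne c}M[c']$ is a quotient of the kind required in Lemma 6.2.

**Case 2: $\Gamma$ is finitely generated, and Case 1 does not hold.** Then (5.2) holds for some $N$. The space $\operatorname{Hom}(W,M)$ is an $AW$-module under
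$$(a\Phi)(X)=\Phi(aX),\qquad(Y\Phi)(X)=Y(\Phi(X))-\Phi([Y,X]).$$
The map $v\mapsto\Phi_v$, where $\Phi_v(X)=Xv$, embeds the $W$-module $M$ in it. Let $\check M$ be the $A$-span of the image. It is a quotient of $A\otimes M$, so Lemma 2.1 gives
$$\check M\cong A\otimes\check M_\lambda. \tag{6.1}$$
The space $I^N(W\otimes W)$ is stable under $1\otimes A$. So by (5.2), every $\Phi\in\check M$ satisfies
$$\sum_jX_j\,\Phi(Y_j)=0\quad\text{whenever}\quad\sum_jX_j\otimes Y_j\in I^N(W\otimes W). \tag{6.2}$$

We show that $\dim\check M_\lambda<\infty$. Fix finitely many algebra generators of $A$, and let $A_{\le k}$ be the span of the products of at most $k$ of them. Suppose that $\Phi\in\check M$ vanishes on $A_{\le k-1}\Delta$, where $k\ge N$. For generators $f_1,\dots,f_k$, apply (6.2) to $\delta_{f_1}\cdots\delta_{f_k}(X\otimes d)$. This gives
$$X\,\Phi(f_1\cdots f_kd)=0\quad\text{for all }X\in W.$$
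Since $M$ has no nonzero invariant vectors, $\Phi$ vanishes on $A_{\le k}\Delta$.

So every $\Phi\in\check M$ is determined by its restriction to the finite-dimensional space $A_{\le N-1}\Delta$. If $\Phi\in\check M_\lambda$, then, as in (2.4), $\Phi(e^\gamma p\,d)$ lies in the finite-dimensional space $M^{(\deg p+1)}(\lambda+\gamma)$. Hence $\dim\check M_\lambda<\infty$.

By (6.1), the $\mathfrak l$-module $\check M/\mathfrak m\check M$ is finite-dimensional, and $M_\lambda$ injects into it. Let $a_1,\dots,a_N\in\mathfrak m$, and write $a_J=\prod_{i\in J}a_i$. Applying (5.2) to $\delta_{a_1}\cdots\delta_{a_N}(X\otimes d)$ for all $X$ gives
$$\sum_{J\subseteq\{1,\dots,N\}}(-1)^{|J|}\,a_J\,\Phi_{(a_{J^c}d)v}=0 .$$
So the term with $J=\emptyset$ lies in $\mathfrak m\check M$. Thus the image of $M$ in $\check M/\mathfrak m\check M$ is nonzero and is killed by $\mathfrak m^N\Delta$. Lemma 6.2 applies.

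**Case 3: $\Gamma$ is not finitely generated.** For $\Gamma'\subseteq\Gamma$ write $W_{\Gamma'}=W(U,\Gamma')$. Choose a nonzero finitely generated $\Gamma_1\subseteq\Gamma$ such that:

* $U+\mathbb C\Gamma_1=E$;
* no nonzero vector of $M_0$ is killed by $W_{\Gamma_1}$;
* every linear endomorphism of $M_\lambda$ is the restriction of an element of $\mathcal U(W_{\Gamma_1})$.

This is possible because $M_0$ and $M_\lambda$ are finite-dimensional. The third condition uses the Jacobson density theorem.

For finitely generated $\Gamma'\supseteq\Gamma_1$, put $M_{\Gamma'}=\mathcal U(W_{\Gamma'})M_\lambda$. We claim that this bounded $W_{\Gamma'}$-module is simple and nontrivial.

Let $K\neq0$ be a submodule. If $K\subseteq M(0)$, then $W(\gamma)K=0$ for all $0\neq\gamma\in\Gamma'$. By (2.3), $W_{\Gamma'}K=0$, contrary to the second condition. So $K$ contains a weight vector $v\ne0$ of weight $\mu\ne0$.

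Since $M$ is bounded, $\Sigma=\emptyset$ by Theorem 4.3. Lemma 4.1 then gives $(e^{\lambda-\mu}F)v\ne0$. So $K$ meets $M(\lambda)$, and hence meets $M_\lambda$. By the third condition $K\supseteq M_\lambda$. This proves the claim.

Now put
$$\mathcal H(\Gamma')=\bigoplus_V\operatorname{Hom}_{W_{\Gamma'}}\bigl(M_{\Gamma'},T(\lambda,V)\bigr),$$
where $V$ runs over the isomorphism classes of finite-dimensional simple $\mathfrak{gl}(E)$-modules. Each such homomorphism is determined by its restriction $M_\lambda\to e^\lambda\otimes V$. Its image lies in the corresponding tensor module for $W_{\Gamma'}$. By Case 2 and Proposition 3.1, $\mathcal H(\Gamma')$ is nonzero and finite-dimensional.

For $\Gamma'\subseteq\Gamma''$, the restriction map $\mathcal H(\Gamma'')\to\mathcal H(\Gamma')$ is injective. Choose $\Gamma'$ with $\dim\mathcal H(\Gamma')$ minimal. Then all these restriction maps are bijective. So a nonzero homomorphism $M_{\Gamma'}\to T(\lambda,V)$ extends compatibly to every $M_{\Gamma''}$, and hence to their union $M$. ∎

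## 7. Modules of highest weight type

**Proposition 7.1.** *Let $S$ be a simple submodule of a tensor module $T(\lambda,V)$ for $W^0=W(U,\ker\phi)$. Then $L=L(\phi,S)$ is a Harish-Chandra module. More precisely, if $\phi(\gamma)=-k\le0$, then*
$$\dim L_{\lambda+\gamma}\le\dim V\cdot\left(n\binom{n+2k}{n}\right)^{k}.$$

*Proof.* The action of $\Delta$ is locally finite on $W$ and on $S$, and hence on $L$. Let $L^{-k}$ be the component of degree $-k$, so that $L^0=S$.

By (2.3), $W^{1}$ generates $W^{>0}$ and $W^{-1}$ generates $W^{<0}$. So $L^{-k}$ is spanned by the vectors $Y_1\cdots Y_kw$ with $Y_i\in W^{-1}$ and $w\in S$. Also, a homogeneous vector of negative degree killed by $W^1$ generates a proper submodule, so it is zero. By induction, if $0\neq u\in L^{-k}$, then $Z_1\cdots Z_ku\ne0$ for some $Z_i\in W^1$.

Elements of $S$ are entire $V$-valued functions on $\Delta$. For $u\in L^{-k}$, define a multilinear map
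$$\beta_u(Z_1,\dots,Z_k)=(Z_1\cdots Z_ku)(0)\in V,\qquad Z_i\in W^1 .$$
We claim that $\beta_u$ depends only on the $2k$-jets of the $Z_i$ at $0$.

In the product $Z_1\cdots Z_kY_1\cdots Y_kw$, repeatedly commute a factor of positive degree to the right end, where it kills $w$. Each remaining term has fewer factors, so the process ends. The total degree is zero, so the result is a sum of terms $C_1\cdots C_sw$, where each $C_j\in W^0$ is an iterated bracket. Each of the $2k$ letters occurs exactly once in each term.

Such a term involves $2k-s$ brackets and $s$ applications of (1.1). Each of these operations is a differential operator of order at most one in each argument. This proves the claim.

The $2k$-jets at $0$ of elements of $W^1$ form a space of dimension at most $n\binom{n+2k}{n}$. It remains to show that $u\mapsto\beta_u$ is injective on each weight space.

If $u$ is a weight vector, the span of the functions $Z_1\cdots Z_ku$ is stable under $\Delta$. If $\beta_u=0$, these functions therefore vanish at $0$ together with all their derivatives. So they are zero, and $u=0$. ∎

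**Proof of Theorem 1.1.** Let $M$ be a nontrivial simple Harish-Chandra module. If $M$ is bounded, it has type 2 or 3, by Theorem 6.1 and Proposition 3.1. Otherwise, Theorem 4.3 gives $M\cong L(\phi,S)$ with $S$ nontrivial, simple and bounded. The bounded case, applied to $W(U,\ker\phi)$, shows that $M$ has type 4.

Conversely, the modules of types 1–3 are simple and bounded, and Proposition 3.1 determines their isomorphisms.

A module $L(\phi,S)$ of type 4 is simple and nontrivial, and it is Harish-Chandra by Proposition 7.1. Let $\lambda$ be a weight of $S$. The support $P$ lies in $\lambda+\{\phi\le0\}$, so it is not a full coset. By Theorem 4.3, the module is unbounded and $P=\lambda'+\{\phi'\le0\}$ for some surjection $\phi':\Gamma\to\mathbb Z$.

Then $\phi$ is bounded above on $\{\phi'\le0\}$, which forces $\phi=\phi'$. Since $\lambda\in P$, we get $P=\lambda+\{\phi\le0\}$. Thus the support determines $\phi$, and $S$ is recovered as the component of top degree. ∎

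**Remark.** Modules of types 2 and 3 are quotients of tensor modules, so the theorem of [LZZ] follows. That theorem has to be read for nontrivial modules. Indeed, $\partial_1$ is surjective on every tensor module, so the trivial module is never a quotient of one, although it is a submodule of $\Omega^0(0)$.
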